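\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Vd}{V_{\rm d}}
\newcommand{\vd}{v_{\rm d}}
\newcommand{\Ua}{U_{\rm a}}
\newcommand{\ua}{u_{\rm a}}

\begin{document}

\begin{center}
{\Large A short proof of Uchiyama's theorem on the\\[1mm]
two-sided exit problem for a random walk on $\mathbb{Z}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm

\begin{abstract}
Let $S$ be an oscillating random walk on $\mathbb{Z}$, and let $\Vd$ be the renewal function of its descending ladder heights. Uchiyama found four conditions, each of which ensures that the walk started at $x$ leaves $[0,R]$ upwards with probability asymptotic to $\Vd(x)/\Vd(R)$, uniformly for $0\leq x\leq R$. We give a short proof of all four cases from classical fluctuation theory and regular variation. An inequality valid for every oscillating walk shows that relative stability of the ascending ladder height is by itself sufficient, and this covers three of the conditions. The fourth is treated by comparing the step on which the walk exits with a step conditioned to exceed $R$.
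\end{abstract}

\vskip6mm
\section{Introduction}

Let $S=(S_n)_{n\geq0}$ be a random walk (r.w.) on $\mathbb{Z}$ whose steps $X_1,X_2,\ldots$ are independent copies of a variable $X$ with distribution function $F$. We write $P_x$ and $E_x$ when $S_0=x$, and $P$ and $E$ when $S_0=0$. The walk is always taken to be irreducible and oscillating, so that $\limsup S_n=-\liminf S_n=\infty$ almost surely. Put $\sigma_B=\inf\{n\geq1: S_n\in B\}$ and, for a positive integer $R$,
$$T=\sigma_{(-\infty,-1]},\qquad \La_R=\{\sigma_{(R,\infty)}<T\}.$$
For the walk started at the origin let
$$Z=S_{\sigma_{[1,\infty)}}\quad\mbox{and}\quad W=-S_{\sigma_{(-\infty,0]}}$$
be the sizes of the first strictly ascending and the first weakly descending ladder height. With $Z_k$ and $W_k$ independent copies of these, the two renewal functions are
$$\Ua(x)=\sum_{n=0}^\infty P[Z_1+\cdots+Z_n\leq x],\qquad \Vd(x)=\sum_{n=0}^\infty P[W_1+\cdots+W_n\leq x].$$
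Both vanish for $x<0$. Passing between weak and strict ladder heights only multiplies them by constants. Our subject is the relation
\begin{equation}\label{main}
P_x(\La_R)\sim\frac{\Vd(x)}{\Vd(R)}\quad\mbox{as $R\to\infty$, uniformly for $0\leq x\leq R$},
\end{equation}
where $\sim$ says that the quotient of the two sides tends to $1$.

For walks of finite variance, (\ref{main}) is proved in \cite[Proposition 2.2]{U1dm} and sharpens the ruin estimate of Spitzer \cite[Theorem 22.1]{S}. For walks attracted to a stable law, Kesten \cite{K} (in the symmetric case) and Rogozin \cite{R2} studied the limit of $P_x(\La_R)$ with $x$ proportional to $R$, and Doney \cite{D} treated $x=0$. Griffin and McConnell \cite{GM} determined when $P_R(\La_{2R})\to1$. For symmetric L\'evy processes, Grzywny and Ryznar \cite{GR} showed that the analogues of the two sides of (\ref{main}) agree up to a constant factor.

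The theorem we prove is the main result of Uchiyama \cite{U}. We abbreviate `slowly varying at infinity' to s.v. The variable $Z$ is {\it relatively stable} (r.s.) if $(Z_1+\cdots+Z_n)/B_n\to1$ in probability for some constants $B_n$. When $E|X|<\infty$, which is understood whenever we write $EX=0$, put for $x\geq0$
$$\eta_\pm(x)=\int_x^\infty P[\pm X>t]\,dt,\qquad m_\pm(x)=\int_0^x\eta_\pm(t)\,dt,\qquad m=m_++m_-.$$

\begin{theorem}[Uchiyama]\label{thm1}
The relation {\rm (\ref{main})} holds under any one of the following conditions, in which the limits are taken as $x\to\infty$.
\begin{itemize}
\item[{\rm (C1)}] $EX=0$ and $m_+(x)/m(x)\to0$.
\item[{\rm (C2)}] $EX=0$ and $m$ is s.v.
\item[{\rm (C3)}] $Z$ is r.s. and $\Vd$ is s.v.
\item[{\rm (C4)}] $1-F$ varies regularly with index $-\al$, $0<\al<1$, and $F(-x)/(1-F(x))\to0$.
\end{itemize}
\end{theorem}

The statement in \cite{U} also assumes $EX^2=\infty$, which we shall not need.

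The original proof has three separate parts. Case (C1) is taken from \cite{Upot}, where it rests on Fourier-analytic estimates of the potential function of $S$. Case (C2) uses a further result of \cite{Upot} and a local renewal theorem for r.s. variables \cite{Urenwl}. Cases (C3) and (C4) go through estimates of the tails of both ladder heights and then of the overshoot above $R$. The proof below uses neither the potential function, nor a local renewal theorem, nor the asymptotic form of a ladder height tail. Its main step is the following inequality, whose right side involves only $\Ua$.

\begin{proposition}\label{prop1}
For all integers $R,L\geq1$ and $0\leq x\leq R$,
\begin{equation}\label{key}
1\;\geq\;\frac{P_x(\La_R)\Vd(R)}{\Vd(x)}\;\geq\;\Big(1-\frac{\Ua(L)}{\Ua(R+L)}\Big)\min_{0\leq j\leq R}\frac{\Ua(j+L)-\Ua(j)}{\Ua(L)}.
\end{equation}
In particular {\rm (\ref{main})} holds whenever $Z$ is r.s.
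\end{proposition}

Thus the assumption on $\Vd$ in (C3) can be dropped, a fact we have not found in the literature. Each of (C1) and (C2) makes $Z$ r.s., so only (C4) needs another argument.

\begin{rem}\label{rem1}
Several ingredients come from earlier work. The identity (\ref{mart}) and the upper bound in (\ref{key}) are in \cite[Section 2]{U}, as is the idea of summing the Green function of the half-line over an interval. For L\'evy processes the upper bound and this summation appear in \cite[Section 3]{GR} and \cite{G}. Under (C2), Uchiyama \cite[Section 3.1]{U} bounds $P_x(\La_R)$ below by the probability of hitting the point $R$ before $T$, which is a ratio of Green functions. We modify that argument in two ways. The point is replaced by an interval of length $\ep R$, which removes the need for local estimates. The growth of $\Vd$ across that interval is then controlled by applying the upper bound to both $S$ and $-S$. Under (C4) we follow \cite{U} in starting from (\ref{mart}) and the slow variation of $\Vd$, but estimate the exit position differently.
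\end{rem}

Section 2 lists the classical facts we use and draws one consequence from them. Section 3 contains the proofs of Proposition \ref{prop1} and Theorem \ref{thm1}.

\section{Preliminaries}

For $k\in\mathbb{Z}$ put $\ua(k)=\Ua(k)-\Ua(k-1)$ and $\vd(k)=\Vd(k)-\Vd(k-1)$. Like every renewal function, $\Ua$ is subadditive:
\begin{equation}\label{sub}
\Ua(j+L)-\Ua(j)\leq\Ua(L)\qquad(j\in\mathbb{Z},\ L\geq0).
\end{equation}

We use three textbook identities of fluctuation theory. The first is the harmonicity of the renewal functions of an oscillating walk (\cite[Proposition 19.5]{S}, for $S$ and $-S$):
\begin{equation}\label{harm}
E\Vd(x+X)=\Vd(x),\qquad E\Ua(x-X)=\Ua(x)\qquad(x=0,1,2,\ldots).
\end{equation}
The second is Spitzer's formula for the Green function of the half-line \cite[Propositions 18.7, 19.3]{S}:
\begin{equation}\label{green}
g(x,y):=\sum_{n=0}^\infty P_x[S_n=y,\,n<T]=\sum_{k=0}^{x}\vd(x-k)\ua(y-k)\qquad(x,y\geq0).
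\end{equation}
The third is the Wiener--Hopf factorisation \cite[Section XVIII.3]{F}:
\begin{equation}\label{WH}
1-Ee^{i\theta X}=\big(1-Ee^{i\theta Z}\big)\big(1-Ee^{-i\theta W}\big)\qquad(\theta\in\mathbb{R}).
\end{equation}

Put
$$h(t)=P[Z>t],\quad \hat h(t)=P[W>t],\quad \ell(x)=\int_0^xh(t)\,dt,\quad \hat\ell(x)=\int_0^x\hat h(t)\,dt.$$
The standard criterion for relative stability of a positive variable (\cite{R}, \cite[Theorem 8.8.1]{BGT}) reads
\begin{equation}\label{rs}
Z\mbox{ is r.s.}\iff\ell\mbox{ is s.v.},\qquad\mbox{and then}\quad\Ua(x)\sim x/\ell(x).
\end{equation}
The last relation is just Karamata's Tauberian theorem applied to $\Ua$.

From the theory of regular variation we also need the following \cite[Sections 1.5, 1.10]{BGT}. A positive non-decreasing function $f$ is s.v. as soon as $f(2R)/f(R)\to1$. If $f$ is s.v. and $\ep>0$, then $f(y)\leq(1+\ep)(y/R)^\ep f(R)$ for all $y\geq R$ once $R$ is large (Potter's bound). If $f$ is locally integrable and varies regularly with index $\beta$, then $\int_0^Rf\sim Rf(R)/(\beta+1)$ for $\beta>-1$, and $\int_R^\infty f\sim Rf(R)/|\beta+1|$ for $\beta<-1$ (Karamata's theorem).

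Let $\tau=\sigma_{(R,\infty)}\wedge T$ be the exit time from $[0,R]$. It is finite almost surely.

\begin{lemma}\label{lem1}
For $0\leq x\leq R$,
\begin{equation}\label{mart}
\Vd(x)=E_x[\Vd(S_\tau);\La_R]
\end{equation}
and
\begin{equation}\label{sand}
1-\frac{\Ua(R-x)}{\Ua(R)}\;\leq\;P_x(\La_R)\;\leq\;\frac{\Vd(x)}{\Vd(R)}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{harm}), $\Vd(S_{n\wedge\tau})$ is a martingale, so
$$\Vd(x)=E_x[\Vd(S_\tau);\tau\leq n]+E_x[\Vd(S_n);\tau>n].$$
The last term is at most $\Vd(R)P_x[\tau>n]$, which tends to zero. Since $\Vd(S_\tau)=0$ off $\La_R$, monotone convergence gives (\ref{mart}). On $\La_R$ we have $\Vd(S_\tau)\geq\Vd(R)$, whence the upper bound in (\ref{sand}). The same argument for $\Ua(R-S_{n\wedge\tau})$ gives $1-P_x(\La_R)\leq\Ua(R-x)/\Ua(R)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first prove Proposition \ref{prop1}, which contains case (C3). Cases (C1) and (C2) are then reduced to it, and case (C4) comes last.

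\vskip4mm
\noindent{\bf 3.1. Proposition \ref{prop1} and case (C3).}
\vskip2mm

Let $I=\{R+1,\ldots,R+L\}$, and let $G(z)=\sum_{y\in I}g(z,y)$ be the expected number of visits to $I$ before time $T$ for the walk started at $z\geq0$. By (\ref{green}),
$$G(z)=\sum_{k=0}^z\vd(z-k)\big[\Ua(R-k+L)-\Ua(R-k)\big].$$
This gives
$$G(x)\geq\Vd(x)\min_{0\leq j\leq R}\big[\Ua(j+L)-\Ua(j)\big]\qquad(0\leq x\leq R),$$
and, by (\ref{sub}), $G(z)\leq\Vd(R+L)\Ua(L)$ for $z\in I$. Since $\{\sigma_I<T\}\subset\La_R$, the strong Markov property yields
$$G(x)=E_x[G(S_{\sigma_I});\sigma_I<T]\leq P_x(\La_R)\Vd(R+L)\Ua(L).$$
Comparing the two bounds on $G(x)$, we obtain
$$\frac{P_x(\La_R)\Vd(R)}{\Vd(x)}\geq\frac{\Vd(R)}{\Vd(R+L)}\,\min_{0\leq j\leq R}\frac{\Ua(j+L)-\Ua(j)}{\Ua(L)}.$$
Now apply (\ref{sand}) to the interval $[0,R+L]$ and the starting point $R$. Its two outer members give
$$\frac{\Vd(R)}{\Vd(R+L)}\geq1-\frac{\Ua(L)}{\Ua(R+L)}.$$
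This proves the lower bound in (\ref{key}). The upper bound is part of (\ref{sand}).

Suppose that $Z$ is r.s. By (\ref{rs}), $\Ua(tR)/\Ua(R)\to t$ for each $t\geq0$. The convergence is uniform for $0\leq t\leq2$, because the functions are monotone and the limit is continuous. Fix $0<\ep<1$ and take $L=\lceil\ep R\rceil$. As $R\to\infty$, the minimum in (\ref{key}) tends to $1$ and the factor in front of it tends to $1/(1+\ep)$. Neither depends on $x$, and $\ep$ is arbitrary, so (\ref{main}) follows. \qed

\vskip4mm
\noindent{\bf 3.2. Cases (C1) and (C2).}
\vskip2mm

Since $\eta_+$ is non-increasing,
$$x\eta_+(x)\leq m_+(x)\quad\mbox{and}\quad x\eta_+(x)\leq2\big[m(x)-m(x/2)\big].$$
Hence $x\eta_+(x)/m(x)\to0$ under either (C1) or (C2), and both cases follow from Proposition \ref{prop1} and the next lemma. The lemma is due to Uchiyama \cite[Proposition 40]{Upot}. We prove it directly from (\ref{ami}) below, which is an integrated r.w. form of Vigon's {\it \'equations amicales} \cite{V}.

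\begin{lemma}\label{lem2}
If $EX=0$ and $x\eta_+(x)/m(x)\to0$, then $Z$ is r.s.
\end{lemma}

\begin{proof}
Take $Z$ and $W$ independent. By (\ref{WH}), the law of $X$ is the sum of the laws of $Z$ and $-W$ minus the law of $Z-W$. Thus for $t\geq0$,
$$P[X>t]=P[Z-W\leq t<Z],\qquad P[-X>t]=P[W-Z\leq t<W].$$
Integration over $t>x$ gives $\eta_+(x)=E[(Z-x)^+\wedge W]$ and $\eta_-(x)=E[(W-x)^+\wedge Z]$, that is,
\begin{equation}\label{ami}
\eta_+(x)=\int_0^\infty h(x+t)\hat h(t)\,dt,\qquad\eta_-(x)=\int_0^\infty h(s)\hat h(x+s)\,ds.
\end{equation}
Therefore $m_+(x)$ and $m_-(x)$ are the integrals of $h(s)\hat h(t)$ over the parts of the positive quadrant where $0<s-t<x$ and $0<t-s<x$, respectively. Adding them,
$$m(x)=\int_0^\infty h(s)\,ds\int_{(s-x)^+}^{s+x}\hat h(t)\,dt.$$
As $\hat h$ is non-increasing, the inner integral is at most $2\hat\ell(x)$ for $s\leq x$ and at most $2x\hat h(s-x)$ for $s>x$. By (\ref{ami}) it follows that
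$$m(x)\leq2\ell(x)\hat\ell(x)+2x\eta_+(x).$$
The hypothesis therefore gives $x\eta_+(x)=o\big(\ell(x)\hat\ell(x)\big)$. On the other hand, restricting the first integral in (\ref{ami}) to $t\leq x$ shows that $\eta_+(x)\geq h(2x)\hat\ell(x)$. Hence
$$0\leq\ell(4x)-\ell(2x)\leq2xh(2x)=o(\ell(x)).$$
Since $\ell$ is non-decreasing, it is s.v., and $Z$ is r.s. by (\ref{rs}).
\end{proof}

\vskip2mm
\noindent{\bf 3.3. Case (C4).}
\vskip2mm

The limit $P_R(\La_{2R})\to1$ obtained in the next proof is a special case of the criterion in \cite{GM}. Here it follows by waiting for one long step.

\begin{lemma}\label{lem3}
Under {\rm (C4)}, $\Vd$ is s.v.
\end{lemma}

\begin{proof}
Let $N=\inf\{n\geq1:X_n>2R\}$, so that $EN=1/(1-F(2R))$, and write $X_n^-=(-X_n)\vee0$. If $\sum_{n=1}^N(X_n^-\wedge R)<R$, the walk started at $R$ stays positive up to time $N$ and $S_N>2R$, so $\La_{2R}$ occurs. By (\ref{sand}), Markov's inequality and Wald's identity,
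$$0\leq1-\frac{\Vd(R)}{\Vd(2R)}\leq1-P_R(\La_{2R})\leq\frac{EN\cdot E[X^-\wedge R]}{R}=\frac{\int_0^RF(-t)\,dt}{R\,(1-F(2R))}.$$
Karamata's theorem gives $\int_0^R(1-F(t))\,dt\sim R(1-F(R))/(1-\al)\to\infty$. Since $F(-t)=o(1-F(t))$, the last numerator is $o\big(R(1-F(R))\big)$. The denominator is asymptotic to $2^{-\al}R(1-F(R))$. Hence $\Vd(2R)/\Vd(R)\to1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1} in case (C4).} Put
$$K(R)=E[\Vd(R+X)\,|\,X>R].$$
For a non-decreasing $f\geq0$, the mean $E[f(X)\,|\,X>a]$ is non-decreasing in $a$. So for $0\leq z\leq R$,
$$E[\Vd(z+X);X>R-z]\leq E[\Vd(R+X);X>R-z]\leq K(R)\,P[X>R-z].$$
Multiply by $P_x[S_n=z,\,n<\tau]$ and sum over $n\geq0$ and $0\leq z\leq R$. The left side becomes $E_x[\Vd(S_\tau);\La_R]$ and the right side becomes $K(R)P_x(\La_R)$. By Lemma \ref{lem1},
$$\frac{\Vd(x)}{K(R)}\leq P_x(\La_R)\leq\frac{\Vd(x)}{\Vd(R)}\qquad(0\leq x\leq R).$$

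It remains to show that $\limsup K(R)/\Vd(R)\leq1$. Let $0<\ep<\al$. By Lemma \ref{lem3} and Potter's bound, for large $R$ we have $\Vd(R+X)\leq(1+\ep)(2X/R)^\ep\Vd(R)$ on $\{X>R\}$. Consequently
$$\frac{K(R)}{\Vd(R)}\leq(1+\ep)2^\ep\bigg(1+\frac{\ep\int_R^\infty t^{\ep-1}(1-F(t))\,dt}{R^\ep(1-F(R))}\bigg)\longrightarrow(1+\ep)2^\ep\frac{\al}{\al-\ep}$$
by Karamata's theorem. Letting $\ep\downarrow0$ gives (\ref{main}) and completes the proof of Theorem \ref{thm1}. \qed

\vskip4mm

\end{document}
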